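\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\def\BC{{\mathbf{C}}}
\def\BR{{\mathbf{R}}}
\def\BZ{{\mathbf{Z}}}
\def\CC{{\mathcal{C}}}
\def\CH{{\mathcal{H}}}
\def\Gg{{\mathfrak{g}}}
\def\Gk{{\mathfrak{k}}}
\def\Gm{{\mathfrak{m}}}
\def\Gp{{\mathfrak{p}}}
\def\GS{{\mathfrak{S}}}
\def\sS{{\sf{S}}}
\def\eps{\varepsilon}
\def\iso{\buildrel \sim\over\to}
\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\gr{\operatorname{gr}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\Irr{\operatorname{Irr}\nolimits}
\def\Tor{\operatorname{Tor}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}

\begin{document}
\title{On the Casimir filtration of Harish-Chandra modules}
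\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We filter the category of $(\Gg,K)$-modules of a real reductive group $G$ by
the smallest eigenvalue of the Casimir operator of $K$. We show that this
filtration is a stratification: truncation preserves all Ext groups, and the
basic projective modules have standard filtrations satisfying a reciprocity
law. The truncations are flat deformations of Koszul categories attached to
the Cartan motion group. We deduce that the algebra of invariant differential
operators on the bundle over $G/K$ formed by all the $K$-types below a given
Casimir eigenvalue has finite global dimension. The results for the motion
group hold for all representations coming from graded semisimple Lie algebras.
\end{abstract}

\maketitle
{\footnotesize
\tableofcontents}

\section{Introduction}

Let $G$ be a real reductive group with maximal compact subgroup $K$ and
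complexified Cartan decomposition $\Gg=\Gk\oplus\Gp$. The $(\Gg,K)$-modules
are the modules over the Hecke algebra $R=R(\Gg,K)$. A classical way to study
them is to order the $K$-types by size and to sort the modules according to
their smallest $K$-type. This amounts to filtering $R$ by two-sided ideals.
For $G$ connected, the first layer is governed by the algebra of invariant
differential operators on $G/K$, which is a polynomial ring. Vogan \cite{Vo}
has classified the simple modules in all the layers, for an order adapted to
that purpose.

\smallskip
We are concerned with the homological side of the picture. Is such a chain of
ideals a {\em stratification} of $R$, in the sense of \cite{CPS}? In
particular, can the Ext groups between two modules with large $K$-types be
computed using only modules with large $K$-types? And what replaces the
polynomiality of the first layer when more $K$-types are allowed?

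For complex groups, much is known through the geometry of the flag variety.
Bezrukavnikov \cite{Be} used the Springer resolution to construct a
quasi-exceptional set of equivariant sheaves on the nilpotent cone; the
resulting abelian category is properly stratified, cf. \cite{Ac,Mi}. Higson
\cite{Hi} matched the layers of $R$ with those for the Cartan motion group.
For a general real form, there is a bijection between the simple objects on the
two sides \cite{Af}, and the whole category has a Cohen-Macaulay property
\cite{BBG}. We do not know of a stratification theorem for $R$ in that
generality, nor of a place where one is stated as a formal conjecture.

\smallskip
We answer these questions for every $G$, when the $K$-types are ordered by the
eigenvalue of the Casimir operator of $K$. The statements are collected in
\S\ref{main}. The chain of ideals is a stratification, on the left and on the
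right (Theorem \ref{mainstrat}). Its quotients are flat deformations of those
for the motion group (Theorem \ref{mainflat}). If $E$ is the sum of all the
$K$-types with eigenvalue at most $a$, then the invariant differential
operators on the corresponding bundle over $G/K$ form an algebra of finite
global dimension, whatever the value of $a$ (Theorem \ref{mainreg}). For $K$
connected, our order is given by $\|\mu+\rho_c\|$, where $\mu$ is the highest
weight, whereas Vogan's is given by $\|\mu+2\rho_c\|$. We prove nothing about
the latter.

\smallskip
The proofs use neither resolutions of singularities nor the classification of
representations. In \S\ref{secvan}, we prove a vanishing theorem for a complex
built from a unitary representation of a symmetric group and a concave
sequence of commuting self-adjoint operators. It follows the local-to-global
method of Garland \cite{Ga}. The additional feature is that the operators
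which truncate the complex also serve as weights for the scalar product.

In \S\ref{secsym}, we apply this to equivariant modules over a symmetric
algebra $S(V)$. We obtain a bound on the $K$-types of all the syzygies of a
truncated free module (Theorem \ref{syzygies}). The concavity that is needed
holds for the Casimir operator whenever $V$ is the degree one part of a graded
semisimple Lie algebra, so the $\theta$-representations of Vinberg \cite{Vi}
are covered together with the symmetric spaces. In \S\ref{sectrunc}, we pass
from $S(\Gg/\Gk)$ to $\Gg$ by deformation. Standard modules are defined there
as truncated projectives, as in Kato's work on Weyl groups \cite{Ka}.

\smallskip
In \S\ref{seckoszul}, we explain that the truncated categories of graded
$S(V)$-modules are Koszul. This gives, for an arbitrary representation $V$,
Koszul categories cut out by quadratic inequalities on highest weights. Those
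of \cite{ChGr,CKR} are attached to faces of the weight polytope. We also
compare our results with those of \v{S}penko and Van den Bergh
\cite{SV1,SV2} on algebras of covariants.

\section{A vanishing theorem}
\label{secvan}

Throughout this section, $k\ge 1$ and $\CH$ is a finite dimensional unitary
representation of the symmetric group $\GS_k$.

\subsection{Young subgroups}
We put $I=\{1,\ldots,k-1\}$. For $j\in I$, let $s_j=(j,j+1)$ and
$e_j=(1-s_j)/2$.

Given $S\subseteq I$, we denote by $p_S$ the orthogonal projection of $\CH$
onto $\bigcap_{j\in I-S}e_j\CH$. The set $S$ cuts $\{1,\ldots,k\}$ into
blocks $\{l+1,\ldots,r\}$, where $l<r$ are consecutive elements of
$S\cup\{0,k\}$, and $p_S$ is the product of the antisymmetrizers of these
blocks. For $j\in I-S$, we put $n(S,j)=r-l$, where $l<j<r$ and $l,r$ are
consecutive in $S\cup\{0,k\}$.

The following lemma is proved by path coupling, cf. \cite{BuDy}.

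\begin{lemma}
\label{gap}
If $v\in\CH$ and $p_\emptyset v=0$, then
$\sum_{j\in I}\|p_{\{j\}}v\|^2\le\frac{k}{2}\|v\|^2$.
\end{lemma}

\begin{proof}
We twist by the sign character. Since every irreducible representation occurs
in the regular one, it is enough to prove the following. Let $q_j$ be the
operator on functions on $\GS_k$ that averages over the cosets
$w(\GS_j\times\GS_{k-j})$. If $F$ is a non-constant eigenfunction of
$\sum_jq_j$ with eigenvalue $\lambda>0$, then $\lambda\le k/2$.

A function $f$ in the image of $q_j$ is a function of the $j$-element subset
$J=w\{1,\ldots,j\}$. Let $L(f)$ be the maximum of $|f(J)-f(tJ)|$ over all $J$
and all transpositions $t$. The value of $q_if$ on an $i$-element subset $A$
is the average of $f(J)$ over the $j$-element subsets $J$ comparable with $A$
for inclusion. Let $t=(x,y)$ with $x\in A$ and $y\notin A$. Then
$q_if(A)-q_if(tA)$ is the average of $f(J)-f(tJ)$ over those same $J$. If
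$j\le i$, we have $tJ\ne J$ exactly when $x\in J$, which happens for a
proportion $j/i$ of them. If $j>i$, we have $tJ\ne J$ exactly when $y\notin J$,
which happens for a proportion $(k-j)/(k-i)$.

Now put $f_j=q_jF$, so that $\lambda f_i=\sum_jq_if_j$. Choose $i$ with
$L(f_i)$ maximal. We have $L(f_i)>0$, since $\lambda F=\sum_jf_j$ is not
constant. So,
$$\lambda\le\sum_{j=1}^{i}\frac{j}{i}+\sum_{j=i+1}^{k-1}\frac{k-j}{k-i}
=\frac{i+1}{2}+\frac{k-i-1}{2}=\frac{k}{2}.$$
\end{proof}

\begin{lemma}
\label{local}
Let $T\subseteq I$. Let $v_j\in p_{T\cup\{j\}}\CH$ for $j\in I-T$, and put
$v=\sum_jv_j$. If $p_Tv=0$, then
$$\|v\|^2\le\sum_{j\in I-T}\frac{n(T,j)}{2}\,\|v_j\|^2.$$
\end{lemma}

\begin{proof}
For each block $b$ of $T$, let $\alpha_b$ be its antisymmetrizer, and put
$v^b=\prod_{b'\ne b}\alpha_{b'}v$. We have $\alpha_bv^b=p_Tv=0$. So, the $v^b$
are the images of $v$ under the mutually orthogonal projections
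$(1-\alpha_b)\prod_{b'\ne b}\alpha_{b'}$, and $\sum_b\|v^b\|^2\le\|v\|^2$. If
$j$ and $j+1$ lie in $b$, then $p_{T\cup\{j\}}v=p_{T\cup\{j\}}v^b$. Lemma
\ref{gap}, applied to the symmetric group of each block, gives
$$\sum_{j\in I-T}\frac{2}{n(T,j)}\,\|p_{T\cup\{j\}}v\|^2\le\|v\|^2.$$
We conclude by applying the Cauchy-Schwarz inequality to
$\|v\|^2=\sum_j\langle v_j,p_{T\cup\{j\}}v\rangle$.
\end{proof}

\subsection{The complex of cuts}
\subsubsection{}
Let $z_0,\ldots,z_k$ be commuting self-adjoint operators on $\CH$. We make the
following assumption until the end of \S\ref{secvan}.

\begin{hyp}
\label{hypz}
The operator $z_j$ commutes with $s_i$ for $i\ne j$. The operator $z_0$ is
positive definite and $z_k\ge 0$. For every $j\in I$, we have
$$e_j(2z_j-z_{j-1}-z_{j+1})e_j\ge 0.$$
\end{hyp}

Let $\pi_j$ be the orthogonal projection onto the sum of the eigenspaces of
$z_j$ with strictly positive eigenvalue. For $S\subseteq I$, the projection
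$\pi_S=\prod_{j\in S}\pi_j$ commutes with $p_S$. We put
$$C_S=p_S\pi_S\CH\quad\text{and}\quad C^m=\bigoplus_{|S|=m}C_S.$$
For $j\in I-S$, we have $\pi_jC_S\subseteq C_{S\cup\{j\}}$. Let
$\eps(j,S)=(-1)^{|\{i\in S\,:\,i<j\}|}$. We obtain a complex
$C^0\to\cdots\to C^{k-1}$, with differential
$$(\delta u)_S=\sum_{j\in S}\eps(j,S-\{j\})\,\pi_j\,u_{S-\{j\}}.$$

\subsubsection{}
\begin{thm}
\label{vanishing}
We have $H^m(C)=0$ for $m<k-1$.
\end{thm}

\begin{proof}
We replace $z_j$ by $z_j-\eta(k-j)^2$, where $\eta>0$ is so small that
strictly positive eigenvalues remain strictly positive. This does not change
the complex. Hypothesis \ref{hypz} still holds, and now
\begin{equation}
\label{strict}
e_j(2z_j-z_{j-1}-z_{j+1})e_j\ge 2\eta\,e_j.
\end{equation}

Let $w_S=\prod_{j\in S}z_j$. It commutes with $p_S$ and is positive definite
on $\pi_S\CH$. We endow $C^m$ with the scalar product
$(u,u')=\sum_S\langle w_Su_S,u'_S\rangle$. Let $m<k-1$ and let $u\in C^m$ be a
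non-zero vector orthogonal to $\delta C^{m-1}$. It is enough to show that
$\delta u\ne 0$.

For $|T|=m-1$ and $j\in I-T$, we put
$$v_{T,j}=\eps(j,T)\,w_T^{1/2}z_j\,u_{T\cup\{j\}}\in
p_{T\cup\{j\}}\pi_T\CH\quad\text{and}\quad v_T=\sum_jv_{T,j}$$
(when $m=0$, all sums over $T$ are empty). For $x\in C_T$, we have
$0=(\delta x,u)=\langle w_T^{1/2}x,v_T\rangle$. Since $w_T^{1/2}$ is an
automorphism of $C_T$ and $v_T\in\pi_T\CH$, it follows that $p_Tv_T=0$.

We now expand $(\delta u,\delta u)$. In the term that pairs $u_{T\cup\{i\}}$
with $u_{T\cup\{j\}}$, for $i\ne j$, the projections $\pi_i$ and $\pi_j$ can be
omitted, since each of them fixes one of the two vectors. The sign of that
term is $-\eps(i,T)\eps(j,T)$. So,
\begin{equation}
\label{expand}
(\delta u,\delta u)=\sum_{|S|=m}\ \sum_{j\in I-S}
\langle w_Sz_j\pi_ju_S,u_S\rangle
-\sum_{|T|=m-1}\ \sum_{i\ne j}\langle v_{T,i},v_{T,j}\rangle.
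\end{equation}

Fix $S$ with $|S|=m$, and put $h_j=\langle w_Sz_ju_S,u_S\rangle$ for
$0\le j\le k$. Since $z_j\pi_j\ge z_j$, the contribution of $S$ to the first
sum in \eqref{expand} is at least $\sum_{j\in I-S}h_j$. We have $h_0\ge 0$,
$h_k\ge 0$, and $h_j=\|v_{S-\{j\},j}\|^2$ for $j\in S$. For $j\in I-S$, the
vector $w_S^{1/2}u_S$ is fixed by $e_j$, so \eqref{strict} gives
$$2h_j-h_{j-1}-h_{j+1}\ge 2\eta\,\langle w_Su_S,u_S\rangle.$$
Thus, $h$ is concave between consecutive elements $l<r$ of $S\cup\{0,k\}$, and
$$\sum_{l<j<r}h_j\ge\frac{r-l-1}{2}\,(h_l+h_r).$$
The inequality is strict if $u_S\ne 0$ and $r-l\ge 2$. There is such a pair
$l,r$, because $S\ne I$. Summing over the blocks, we get
$$\sum_{j\in I-S}h_j\ge\sum_{j\in S}
\Bigl(\frac{n(S-\{j\},j)}{2}-1\Bigr)\|v_{S-\{j\},j}\|^2,$$
with strict inequality when $u_S\ne 0$.

We substitute this in \eqref{expand} and use
$\sum_{i\ne j}\langle v_{T,i},v_{T,j}\rangle=\|v_T\|^2-\sum_j\|v_{T,j}\|^2$.
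The result is
$$(\delta u,\delta u)>\sum_{|T|=m-1}\Bigl(\ \sum_{j\in I-T}
\frac{n(T,j)}{2}\,\|v_{T,j}\|^2-\|v_T\|^2\Bigr).$$
The right hand side is non-negative by Lemma \ref{local}.
\end{proof}

\section{Equivariant modules over a symmetric algebra}
\label{secsym}

\subsection{Basic definitions}
Let $K$ be a compact Lie group, not necessarily connected. By a $K$-module, we
mean a direct sum of finite dimensional continuous irreducible complex
representations. The elements of $\Irr(K)$ that occur in it are its
{\em types}.

Let $V$ be a unitary representation of $K$ of dimension $n\ge 1$, and let
$\sS=S(V)$. We view $\Lambda^iV$ as the space of antisymmetric tensors in
$V^{\otimes i}$.

Let $z:\Irr(K)\to\BR$ be a function. We call $z(\tau)$ the {\em level} of
$\tau$. Given a $K$-module $M$, we denote by $z_M$ the operator that acts by
$z(\tau)$ on the $\tau$-isotypic component $M^\tau$. It commutes with all
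$K$-equivariant endomorphisms of $M$. Given a finite dimensional unitary
$K$-module $E$, we obtain commuting self-adjoint operators
$$Z_j=z_{E\otimes V^{\otimes j}}\otimes 1_{V^{\otimes(k-j)}}
\qquad(0\le j\le k)$$
on $E\otimes V^{\otimes k}$.

\begin{defi}
The function $z$ is {\em concave} for $V$ if, for every $E$ and every
$\xi\in E\otimes\Lambda^2V$, we have
$\langle(2Z_1-Z_0-Z_2)\xi,\xi\rangle\ge 0$. It is {\em proper} if, for every
$a\in\BR$, there are only finitely many types of level $\le a$.
\end{defi}

\subsection{Syzygies}
Let $a\in\BR$ and let $E$ be a $K$-module. We denote by $M_a(E)$ the quotient
of $\sS\otimes E$ by the submodule generated by its isotypic components of
level $\le a$. This is the largest equivariant quotient all of whose types
have level $>a$. It is graded, with $E$ in degree $0$.

\begin{thm}
\label{syzygies}
Assume $z$ is concave for $V$. Let $\tau\in\Irr(K)$ with $z(\tau)>a$, and let
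$F_i=\Tor_i^{\sS}(M_a(\tau),\BC)$. Then $F_0=\tau$, the types of $F_1$ have
level $\le a$, and the types of $F_i$ have level $<a$ for $i\ge 2$.
\end{thm}

\begin{proof}
Write $M=M_a(\tau)=\bigoplus_lM^{(l)}$, where $M^{(l)}$ is the component of
degree $l$. The kernel of $\sS\otimes\tau\to M$ lies in positive degrees and
is generated by types of level $\le a$. This gives the assertions on $F_0$ and
$F_1$.

Let $k\ge 1$ and let $\sigma$ be a type with $z(\sigma)\ge a$. We take
$\CH=(\tau\otimes V^{\otimes k})^\sigma$, where $\GS_k$ permutes the factors
$V$, and $z_j=Z_j-a$. Hypothesis \ref{hypz} holds: the inequality at $j$ is
the concavity of $z$, applied to $E=\tau\otimes V^{\otimes(j-1)}$. Let
$C(k,\sigma)$ be the resulting complex. By Theorem \ref{vanishing}, its
cohomology is concentrated in degree $k-1$.

For $l\ge 1$, put $C(l)=\bigoplus_{z(\sigma)>a}C(l,\sigma)$. By definition,
$M^{(l)}$ is the quotient of $\tau\otimes V^{\otimes l}$ by the sum of the
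images of the operators $1-\pi_j$ ($1\le j\le l$) and $e_j$ ($1\le j<l$).
The quotient by the images of the $1-\pi_j$ is
$\pi_1\cdots\pi_l(\tau\otimes V^{\otimes l})=C(l)^{l-1}$. In it, the image of
$e_j$ becomes $\pi_jC(l)_{\{1,\ldots,l-1\}-\{j\}}$, because $e_j$ commutes
with $\pi_i$ for $i\ne j$. Hence,
$$H^{l-1}(C(l))=M^{(l)}.$$

We return to $C(k,\sigma)$. For $0\le l\le k-1$, the $C_S$ with
$\max(S\cup\{0\})\ge l$ span a subcomplex. For $l\ge 1$, the $l$-th quotient
of this filtration is $(C(l)\otimes\Lambda^{k-l}V)^\sigma$, with degrees
raised by one. For $l=0$, it is $(\tau\otimes\Lambda^kV)^\sigma$, in degree
$0$. In all cases, its cohomology is
$(M^{(l)}\otimes\Lambda^{k-l}V)^\sigma$, in degree $l$. So, the first page of
the spectral sequence has a single row, and $C(k,\sigma)$ has the same
cohomology as the complex
$$(M^{(0)}\otimes\Lambda^kV)^\sigma\to(M^{(1)}\otimes\Lambda^{k-1}V)^\sigma
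\to\cdots\to(M^{(k-1)}\otimes V)^\sigma.$$
The differential comes from adding the cut $l+1$ to $\{1,\ldots,l\}$. Up to
sign, it is the inclusion $\Lambda^{k-l}V\subseteq V\otimes\Lambda^{k-l-1}V$
followed by the multiplication $M^{(l)}\otimes V\to M^{(l+1)}$. This is a
non-zero multiple of the Koszul differential. For $2\le i\le k$, it follows
that the degree $k$ part of $F_i^\sigma$ is $H^{k-i}(C(k,\sigma))=0$. Since
$F_i$ lies in degrees $\ge i$, the theorem is proved.
\end{proof}

\begin{rem}
The theorem fails without concavity. Let $K=U(1)$ act on $V=\BC^2$ by scalars.
Take $z(d)=d^2$ for $d\in\BZ=\Irr(K)$, $a=0$ and $\tau=-1$. Then
$M_a(\tau)=\tau$, and $F_2=\tau\otimes\Lambda^2V$ has level $1$.
\end{rem}

\subsection{Graded Lie algebras}
\label{graded}
\subsubsection{}
Let $\Gk$ be the complexified Lie algebra of $K$. Fix a $K$-invariant
Euclidean structure on $\sqrt{-1}\operatorname{Lie}(K)$, with orthonormal
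basis $(t_\nu)$. The Casimir operator $\sum_\nu t_\nu^2$ acts on
$\tau\in\Irr(K)$ by a scalar $c(\tau)\ge 0$. The function $c$ is proper and
$c(\tau^*)=c(\tau)$. We put $\Omega=\sum_\nu t_\nu\otimes t_\nu$.

\begin{lemma}
\label{casimir}
Let $z=c$ and $\xi\in E\otimes\Lambda^2V$. Then
$$\langle(2Z_1-Z_0-Z_2)\xi,\xi\rangle=
-2\langle(1_E\otimes\Omega)\xi,\xi\rangle.$$
\end{lemma}

\begin{proof}
Number the factors of $E\otimes V\otimes V$ by $0,1,2$. Let $c_i$ be the
Casimir operator of the $i$-th factor, and let $\Omega_{ij}$ be $\Omega$
acting on the factors $i$ and $j$. We have $Z_1-Z_0=c_1+2\Omega_{01}$ and
$Z_2-Z_1=c_2+2\Omega_{02}+2\Omega_{12}$. The exchange of the last two factors
sends $\xi$ to $-\xi$ and conjugates $c_1+2\Omega_{01}$ to
$c_2+2\Omega_{02}$. The formula follows.
\end{proof}

\subsubsection{}
Let $\Gm=\bigoplus_i\Gm_i$ be a finite dimensional complex Lie algebra graded
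by $\BZ$ or by $\BZ/m\BZ$. We assume given
\begin{itemize}
\item an antilinear involution $x\mapsto x^*$ with $[x,y]^*=[y^*,x^*]$ and
$\Gm_i^*=\Gm_{-i}$;
\item an invariant symmetric bilinear form $B$ such that
$\langle x,y\rangle=B(x,y^*)$ is a positive definite Hermitian form;
\item a compact Lie group $K$ with Lie algebra $\{x\in\Gm_0\,|\,x^*=-x\}$, and
an action of $K$ on $\Gm$ that integrates the adjoint action and preserves all
these structures.
\end{itemize}
We use $B$ to define $c$. Such data exist for every graded semisimple Lie
algebra. Indeed, the grading is defined by a compact subgroup of
$\operatorname{Aut}(\Gm)$, which preserves a compact real form.

The next computation is of the kind that underlies Kostant's formula for the
Laplacian \cite{Ko}. For $m=2$, it expresses the classical fact that the
curvature operator of a symmetric space is semi-definite.

\begin{prop}
\label{concave}
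The function $c$ is concave for $V=\Gm_1$. If $[\Gm_1,\Gm_1]=0$, then so is
$-c$.
\end{prop}

\begin{proof}
Let $x,y,u,v\in\Gm_1$. Since $[x,u^*]$ and $[y,v^*]$ lie in $\Gm_0=\Gk$, we
have
$$\langle\Omega(x\otimes y),u\otimes v\rangle=
\sum_\nu B(t_\nu,[x,u^*])\,B(t_\nu,[y,v^*])=B([x,u^*],[y,v^*]).$$
Using the invariance of $B$ and the Jacobi identity, we get
\begin{align*}
\langle\Omega(x\otimes y),u\otimes v-v\otimes u\rangle
&=B\bigl(x,[u^*,[y,v^*]]-[v^*,[y,u^*]]\bigr)\\
&=B\bigl(x,[y,[u^*,v^*]]\bigr)=-\langle[x,y],[u,v]\rangle.
\end{align*}
Let $\beta:V\otimes V\to\Gm$ be the bracket. For $\xi\in E\otimes\Lambda^2V$,
we obtain
$$-2\langle(1\otimes\Omega)\xi,\xi\rangle=\|(1\otimes\beta)\xi\|^2,$$
and we conclude by Lemma \ref{casimir}.
\end{proof}

\section{Truncations, standard modules and projectives}
\label{sectrunc}

\subsection{Deformation}
\subsubsection{}
Let $(\Gg,K)$ be a pair in the sense of \cite{KV}. So, $\Gg$ is a finite
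dimensional complex Lie algebra containing $\Gk$, with a compatible action of
the compact group $K$. We put $V=\Gg/\Gk$ and $n=\dim V\ge 1$, and we choose an
invariant Hermitian structure on $V$. Throughout \S\ref{sectrunc}, we assume
that $z$ is concave for $V$.

Let $\CC$ be the category of all $(\Gg,K)$-modules. When $\Gg=\Gk\ltimes V$
with $V$ abelian, it is the category of $K$-equivariant $\sS$-modules.

Given a $K$-module $E$, we put $P(E)=U(\Gg)\otimes_{U(\Gk)}E$. We have
$\Hom_\CC(P(E),-)=\Hom_K(E,-)$, so $P(E)$ is projective. Every $N\in\CC$ has a
projective resolution of length at most $n$, the Koszul resolution, whose
terms are the $P(\Lambda^iV\otimes N)$ \cite[Chapter II]{KV}.

If $E$ is graded and finite dimensional, we filter $P(E)$ by the $K$-stable
subspaces $P(E)_{\le d}=\sum_eU_{\le d-e}(\Gg)\cdot E^{(e)}$. The
Poincar\'e-Birkhoff-Witt theorem gives $\gr P(E)=\sS\otimes E$.

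\subsubsection{}
For $a\in\BR$, let $\CC_a$ be the Serre subcategory of $\CC$ consisting of the
modules all of whose types have level $>a$. The inclusion of $\CC_a$ has a
left adjoint $Q_a$, which sends a module to its quotient by the submodule
generated by the isotypic components of level $\le a$. We put
$$P_a(E)=Q_aP(E),$$
with the quotient filtration. We have $P_a(\tau)=0$ if $z(\tau)\le a$. The
$P_a(\tau)$ with $z(\tau)>a$ form a generating family of projective objects of
$\CC_a$.

\begin{prop}
\label{lift}
Let $z(\tau)>a$ and let $F_i$ be as in Theorem \ref{syzygies}. There is an
exact sequence
$$0\to P(F_n)\to\cdots\to P(F_1)\to P(\tau)\to P_a(\tau)\to 0,$$
and the canonical map $M_a(\tau)\to\gr P_a(\tau)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $d_i:\sS\otimes F_i\to\sS\otimes F_{i-1}$ be the differentials of a
$K$-equivariant minimal graded free resolution of $M_a(\tau)$, and let
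$d_0:\sS\otimes\tau\to M_a(\tau)$ be the augmentation. We construct by
induction filtered morphisms $D_i:P(F_i)\to P(F_{i-1})$ with $\gr D_i=d_i$ and
$D_{i-1}D_i=0$. We obtain $D_1$ by lifting the restriction of $d_1$ to $F_1$.
Here and below, lifts are chosen $K$-equivariantly, by complete reducibility.

Let $i\ge 2$ and let $F$ be the component of degree $e$ of $F_i$. Choose a
lift $\phi:F\to P(F_{i-1})_{\le e}$ of the restriction of $d_i$. Since
$d_{i-1}d_i=0$, the map $D_{i-1}\phi$ takes values in $P(F_{i-2})_{\le e'}$
for some $e'<e$. Let $\theta:F\to(\sS\otimes F_{i-2})^{(e')}$ be its symbol.
We claim that $d_{i-2}\theta=0$. For $i\ge 3$, this follows from
$D_{i-2}D_{i-1}=0$. For $i=2$, it holds because $F_2$ and $M_a(\tau)$ have no
type in common (Theorem \ref{syzygies}).

So, $\theta=d_{i-1}\psi$ for some $\psi:F\to(\sS\otimes F_{i-1})^{(e')}$.
Subtracting a lift of $\psi$ from $\phi$ does not change the symbol of $\phi$,
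and it lowers $e'$. The filtrations are bounded below, so after finitely many
steps we have $D_{i-1}\phi=0$. This defines $D_i$.

We now have a filtered complex whose associated graded complex is a resolution
of $M_a(\tau)$. It is therefore a resolution of the cokernel $N$ of $D_1$, and
$\gr N=M_a(\tau)$. In particular, $N\in\CC_a$. As the image of $D_1$ is
generated by types of level $\le a$, we have $N=P_a(\tau)$.
\end{proof}

\subsection{Extensions}

\begin{thm}
\label{ext}
Let $N\in\CC_a$. The functor $Q_a$ sends every projective resolution of $N$ in
$\CC$ to a projective resolution of $N$ in $\CC_a$. Consequently, for all
$N'\in\CC_a$ and all $i$, we have
$$\Ext^i_{\CC_a}(N,N')\iso\Ext^i_\CC(N,N'),$$
and $\CC_a$ has global dimension at most $n$.
\end{thm}

\begin{proof}
Let $L_iQ_a$ be the left derived functors of $Q_a$. In the resolution of
Proposition \ref{lift}, we have $Q_aP(F_i)=0$ for $i\ge 1$. So,
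$L_iQ_a(P_a(\tau))=0$ for $i\ge 1$. Now, $N$ has a resolution by direct sums of
modules $P_a(\tau)$. This is a $Q_a$-acyclic resolution which is unchanged by
$Q_a$. Hence, $L_iQ_a(N)=0$ for $i\ge 1$. Since $Q_a$ is left adjoint to an
exact functor, it preserves projectivity, and the first assertion follows. The
others are obtained by adjunction and from the Koszul resolution.
\end{proof}

\subsection{Standard filtrations}
\label{secstandard}
We assume in the rest of \S\ref{sectrunc} that $z$ is proper. Given a value
$a$ of $z$, we denote by $a^-$ a real number smaller than $a$ such that $z$
takes no value strictly between $a^-$ and $a$.

Let $\sigma\in\Irr(K)$ and $a=z(\sigma)$. The {\em standard module}
$\Delta(\sigma)$ is $P_{a^-}(\sigma)$. It is the universal module generated by
$\sigma$ that has no type of smaller level.

Consider also the equivariant $\sS$-module
$I(\sigma)=\bigoplus_{d\ge 0}\Hom(S^dV,\sigma)$, where the $d$-th summand is
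in degree $-d$. Every non-zero equivariant submodule of $I(\sigma)$ contains
the degree $0$ part $\sigma$. We denote by $\bar\nabla(\sigma)$ the largest
graded equivariant submodule whose types in negative degrees all have level
$>a$.

\begin{thm}
\label{standard}
Let $\tau\in\Irr(K)$ and let $a$ be a value of $z$. The kernel of
$P_{a^-}(\tau)\to P_a(\tau)$ is isomorphic to
$$\bigoplus_{z(\sigma)=a}\Delta(\sigma)^{\oplus m(\tau,\sigma)},
\quad\text{where }\
m(\tau,\sigma)=\dim\Hom_K(\tau,\bar\nabla(\sigma))<\infty.$$
In particular, $P(\tau)$ has a finite filtration by standard modules in which
$\Delta(\sigma)$ occurs $m(\tau,\sigma)$ times.
\end{thm}

\begin{proof}
The case $z(\tau)\le a$ follows from the definitions, so we assume
$z(\tau)>a$. Let $N$ be the kernel of $M_{a^-}(\tau)\to M_a(\tau)$. It is a
finitely generated $\sS$-module, generated by types of level $a$. So, $F=N/VN$
is finite dimensional and its types have level $a$. There is an exact sequence
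$$\Tor_2^{\sS}(M_a(\tau),\BC)\to\Tor_1^{\sS}(N,\BC)\to
\Tor_1^{\sS}(M_{a^-}(\tau),\BC).$$
By Theorem \ref{syzygies}, the types of the outer terms have level $<a$. So,
$N$ is the quotient of $\sS\otimes F$ by a submodule generated by types of
level $<a$. Since $N$ has no such type, we obtain $N\simeq M_{a^-}(F)$.

Let $\tilde N$ be the kernel of $P_{a^-}(\tau)\to P_a(\tau)$, with the induced
filtration. By Proposition \ref{lift}, we have $\gr\tilde N=N$. A lift of $F$
to $\tilde N$ defines a filtered morphism $P_{a^-}(F)\to\tilde N$. By the same
proposition, it induces an isomorphism of associated graded modules. So, it is
an isomorphism.

It remains to compute the multiplicity in $F$ of a type $\sigma$ of level $a$.
In what follows, $\Hom$ denotes equivariant $\sS$-linear maps. We have
$\Hom_K(\tau,\bar\nabla(\sigma))=\Hom(M_{a^-}(\tau),\bar\nabla(\sigma))$. Such
a map sends $N$ into $\sigma$, since $N$ is generated by types of level $a$.
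This gives a restriction map
$$\Hom(M_{a^-}(\tau),\bar\nabla(\sigma))\to\Hom(N,\sigma)=\Hom_K(F,\sigma).$$
It is injective: the image of a map that vanishes on $N$ has only types of
level $>a$, so it does not contain $\sigma$, and it is zero.

Conversely, let $\phi:N\to\sigma$ be non-zero and homogeneous. The module
$X=M_{a^-}(\tau)/\ker\phi$ is an extension of $M_a(\tau)$ by $\sigma$. Let
$\operatorname{pr}:X\to\sigma$ be the $K$-equivariant projection. The map
$X\to I(\sigma)$ given by $x\mapsto(f\mapsto\operatorname{pr}(fx))$ is
$\sS$-linear and homogeneous, and it is the identity on $\sigma$. All the other
types of $X$ have level $>a$, so its image lies in $\bar\nabla(\sigma)$. Hence
the restriction map is surjective.

The last assertion follows, since $P_a(\tau)=P(\tau)$ for $a\ll 0$ and
$P_a(\tau)=0$ for $a\ge z(\tau)$.
\end{proof}

\subsection{Endomorphism algebras}
Given $b<a$, we put
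$$E_{b,a}=\bigoplus_{b<z(\tau)\le a}\tau\quad\text{and}\quad
A_{b,a}=\End_\CC P_b(E_{b,a})=\Hom_K(E_{b,a},P_b(E_{b,a})).$$
By Proposition \ref{lift}, the algebra $\gr A_{b,a}$ is the algebra of
equivariant endomorphisms of the $\sS$-module $M_b(E_{b,a})$. By Hilbert's
theorem, it is finite over $\sS^K$. So, $A_{b,a}$ is left and right noetherian,
and its left and right global dimensions agree.

\begin{thm}
\label{regular}
The algebra $A_{b,a}$ has global dimension at most $2n-1$.
\end{thm}

\begin{proof}
Put $A=A_{b,a}$ and $P=P_b(E_{b,a})$. Consider the functor
$$\Phi=\Hom_\CC(P,-)=\Hom_K(E_{b,a},-)$$
from $\CC_b$ to right $A$-modules. It is exact and commutes with direct sums.
So, every right $A$-module $X$ is isomorphic to $\Phi(X\otimes_AP)$. By Theorem
\ref{ext}, applied to the Koszul resolution, $X\otimes_AP$ has a resolution of
length at most $n$ by direct sums of modules $P_b(\tau)$. It is therefore
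enough to show that $\Phi(P_b(\tau))$ has projective dimension at most $n-1$.

If $z(\tau)\le a$, then $P_b(\tau)$ is a direct summand of $P$, and
$\Phi(P_b(\tau))$ is projective. Assume $z(\tau)>a$. We apply $Q_b$ to the
resolution of Proposition \ref{lift}. By Theorem \ref{ext}, we get an exact
sequence
$$0\to P_b(F_n)\to\cdots\to P_b(F_1)\to P_b(\tau)\to P_a(\tau)\to 0.$$
Now, $\Phi(P_a(\tau))=0$, and $\Phi(P_b(F_i))$ is projective for $i\ge 1$
because the types of $F_i$ have level $\le a$. This completes the proof.
\end{proof}

\section{Real reductive groups}

\subsection{The Hecke algebra}
Let $G$ be a non-compact real reductive group with finitely many components.
Let $K$ be a maximal compact subgroup, fixed by a Cartan involution $\theta$,
and let $\Gg=\Gk\oplus\Gp$ be the complexified Cartan decomposition. We fix a
$G$-invariant and $\theta$-invariant symmetric bilinear form $B$ on
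$\operatorname{Lie}(G)$ such that $-B(x,\theta x)$ is positive definite. We put
$x^*=-\theta(\bar x)$ for $x\in\Gg$. We are then in the setting of
\S\ref{graded}, with $m=2$. So, the results of \S\ref{sectrunc} apply with
$z=c$, both to $(\Gg,K)$ and to the pair $(\Gk\ltimes\Gp,K)$ of the Cartan
motion group.

We recall the following facts from \cite[Chapter I]{KV}. The Hecke algebra $R$
is the convolution algebra of $K$-finite distributions on $G$ supported on $K$.
Its approximately unital modules are the $(\Gg,K)$-modules. It contains
orthogonal idempotents $\chi_\tau$, for $\tau\in\Irr(K)$, which act as the
isotypic projections. We have $R=\bigoplus_\tau R\chi_\tau$ and
$R\chi_\tau\simeq P(\tau)^{\oplus\dim\tau}$. Inversion in $G$ induces an
anti-automorphism of $R$ that sends $\chi_\tau$ to $\chi_{\tau^*}$.

Let $0=a_0<a_1<\cdots$ be the values of $c$, and let $a_{-1}=-1$. We denote by
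$J_r$ the two-sided ideal of $R$ generated by the $\chi_\tau$ with
$c(\tau)\le a_r$. We have $J_{-1}=0$ and $\bigcup_rJ_r=R$. The
$R/J_r$-modules are the objects of $\CC_{a_r}$.

\subsection{Main results}
\label{main}

\begin{thm}[{\bf Stratification}]
\label{mainstrat}
Let $r\ge 0$.
\begin{itemize}
\item The ideal $J_r/J_{r-1}$ of $R/J_{r-1}$ is projective, both as a left and
as a right module.
\item Given two $R/J_r$-modules $N$ and $N'$, we have
$$\Ext^i_{R/J_r}(N,N')\iso\Ext^i_{(\Gg,K)}(N,N')\quad\text{for all }i.$$
In particular, $R/J_r$ has global dimension at most $\dim\Gp$.
\item For every $\tau\in\Irr(K)$, the module $U(\Gg)\otimes_{U(\Gk)}\tau$ has a
finite filtration by standard modules, in which the multiplicity of
$\Delta(\sigma)$ is the multiplicity of $\tau$ in $\bar\nabla(\sigma)$.
\end{itemize}
\end{thm}

\begin{proof}
The submodule $J_r\chi_\tau$ of $R\chi_\tau$ is the one generated by the
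isotypic components of level $\le a_r$. So, $J_r\chi_\tau/J_{r-1}\chi_\tau$ is
a sum of copies of the kernel of $P_{a_{r-1}}(\tau)\to P_{a_r}(\tau)$. By
Theorem \ref{standard}, it is projective in $\CC_{a_{r-1}}$. This gives the
first assertion on the left. Since $c(\tau^*)=c(\tau)$, the anti-automorphism
of $R$ preserves each $J_r$, and the assertion on the right follows. The other
assertions are Theorems \ref{ext} and \ref{standard}.
\end{proof}

The next result says that no $K$-type is lost in passing from the motion group
to $G$.

\begin{thm}[{\bf Flatness}]
\label{mainflat}
Let $a\in\BR$ and $\tau\in\Irr(K)$. The largest quotient of
$U(\Gg)\otimes_{U(\Gk)}\tau$ with no type of level $\le a$ has, as associated
graded module, the largest such quotient of $S(\Gp)\otimes\tau$. For all $b<a$,
the algebra $A_{b,a}$ for $G$ is a filtered deformation of the algebra
$A_{b,a}$ for the motion group.
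\end{thm}

\begin{proof}
This follows from Propositions \ref{concave} and \ref{lift}.
\end{proof}

\begin{thm}[{\bf Regularity}]
\label{mainreg}
Let $a\ge 0$ and $E=\bigoplus_{c(\tau)\le a}\tau$. The algebra of
$G$-invariant differential operators on the bundle $G\times_KE$ over $G/K$ is
noetherian, of global dimension less than $2\dim G/K$.
\end{thm}

\begin{proof}
The module $P(E^*)$ is the space of linear forms on sections of $G\times_KE$
that depend only on a finite jet at the base point. Transposition identifies
the algebra in question with the opposite of $\End_\CC P(E^*)$. Since
$E^*\simeq E$, the latter algebra is $A_{-1,a}$, and Theorem \ref{regular}
applies.
\end{proof}

\begin{rem}
Let $G=\operatorname{SL}_2(\BR)$. We have $\Irr(K)=\BZ$, and $c(d)$ is
proportional to $d^2$. We have $\Delta(d)=P(d)$ for $|d|\le 1$. For $|d|\ge 2$,
the module $\Delta(d)$ is the discrete series with lowest $K$-type $d$. For
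$d\ge 2$, the resolution of Proposition \ref{lift} is
$0\to P(d-2)\to P(d)\to\Delta(d)\to 0$.
\end{rem}

\section{Relation to Koszul duality and invariant theory}
\label{seckoszul}

In this section, we take $\Gg=\Gk\ltimes V$, so that $P_a(E)=M_a(E)$. All the
constructions of \S\ref{sectrunc} then respect gradings.

\subsection{Koszul truncations}
\subsubsection{}
Assume $z$ is concave for $V$, not necessarily proper. Fix $a\in\BR$ and let
$\Gamma$ be the set of types of level $>a$. The simple graded objects of
$\CC_a$ are the $\tau\in\Gamma$, with $V$ acting by zero, and their shifts.

\begin{thm}
\label{koszul}
The category of graded objects of $\CC_a$ is Koszul. More precisely, every
$\tau\in\Gamma$ has a projective resolution
$$0\to M_a(\Lambda^nV\otimes\tau)\to\cdots\to M_a(V\otimes\tau)\to
M_a(\tau)\to\tau\to 0$$
whose $i$-th term is generated in degree $i$. The algebra of extensions of the
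simple objects is
$\bigoplus_{\tau,\sigma\in\Gamma}\Hom_K(\Lambda V\otimes\tau,\sigma)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{ext} to the Koszul resolution
$\sS\otimes\Lambda^\bullet V\otimes\tau$ of $\tau$.
\end{proof}

Taking graded characters, we obtain a formula for the $K$-types of the
truncated modules. By Theorem \ref{mainflat}, it also gives the $K$-types of
the standard modules of a real reductive group.

\begin{cor}
Consider the matrix $\omega$ indexed by $\Gamma\times\Gamma$ with entries
$$\omega_{\tau\sigma}=\sum_i(-q)^i\dim\Hom_K(\sigma,\Lambda^iV\otimes\tau).$$
Its inverse, computed as a power series in $q$, has non-negative coefficients.
The entry $(\omega^{-1})_{\tau\sigma}$ is the graded multiplicity of $\sigma$
in $M_a(\tau)$.\qed
\end{cor}

\subsubsection{}
Concave functions exist for every representation, once the level is allowed to
depend on the degree.

\begin{cor}
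Let $V$ be any unitary representation of $K$. Let $s,t,u,a\in\BR$ be such that
$s\,\Omega\le t$ on $\Lambda^2V$. Consider the graded equivariant
$S(V)$-modules in which a type $\tau$ occurs in degree $d$ only if
$$s\,c(\tau)-td^2+ud>a.$$
They form a Koszul category, whose Ext groups agree with those of the category
of all graded equivariant modules.
\end{cor}

\begin{proof}
We replace $K$ by $K\times U(1)$, where $U(1)$ acts on $V$ by scalars and
records the degree. Let $z(\tau,d)=s\,c(\tau)-td^2+ud$. By Lemma
\ref{casimir}, the Hermitian form defined by $2Z_1-Z_0-Z_2$ on
$E\otimes\Lambda^2V$ is that of $2(t-s\,\Omega)$. So, $z$ is concave, and
Theorems \ref{ext} and \ref{koszul} apply.
\end{proof}

\subsection{Algebras of covariants}
Theorem \ref{regular} and Proposition \ref{concave} give the following result.

\begin{cor}
\label{covariants}
Let $K$ and $V=\Gm_1\ne 0$ be as in \S\ref{graded}. Let $a\ge 0$ and
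$E=\bigoplus_{c(\tau)\le a}\tau$. Then $(S(V)\otimes\End E)^K$ has finite
global dimension.\qed
\end{cor}

When $K$ is connected and $a=0$, we have $E=\BC$, and the corollary says that
$S(V)^K$ is a polynomial ring. This is the theorem of Chevalley and Vinberg
\cite{Vi}.

\begin{rem}
One cannot take for $E$ a single type. Let $K=\operatorname{SU}(2)$ and
$V=E=\Gk$. The algebra $(S(V)\otimes\End E)^K$ is generated by a quadratic
invariant $y$ and by the element $x$ given by the adjoint action. For a
suitable normalization, it is $\BC[x,y]/(x^3-xy)$, which is singular.
\end{rem}

\begin{rem}
For an arbitrary representation $V$, \v{S}penko and Van den Bergh \cite{SV1}
obtain algebras of covariants of finite global dimension by taking the highest
weights of $E$ in a sufficiently large zonotope built from the weights of $V$.
They construct related semi-orthogonal decompositions of the equivariant
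derived category in \cite{SV2}. Corollary \ref{covariants} concerns fewer
representations, but it has no condition on the size of $E$. Moreover, by
Theorems \ref{ext} and \ref{standard}, the corresponding filtration of the
derived category comes from a filtration of the abelian category.
\end{rem}

\end{document}
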